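\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Nich}{\mathcal B}
\newcommand{\conj}{\triangleright}
\newcommand{\Godd}{\Gamma_{\mathrm{odd}}}
\newcommand{\Hpar}{H^1_{\mathrm{par}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\id}{\mathrm{id}}

\title{Twist classes of cocycles and Nichols algebras\\ over reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rack $T$ of reflections of a Coxeter group $W$ carries Bazlov's cocycle $q^+$. Carnovale and Maret proved that $q^+$ is twist equivalent to the constant cocycle $-1$ when the rank and all Coxeter labels are finite. We classify all $2$-cocycles on $T$ up to twist equivalence, for every Coxeter group and every abelian group of coefficients, by invariants attached to the Coxeter graph. For finite irreducible $W$ we deduce that a cocycle is a twist of $q^+$ over the enveloping group of $T$ if and only if the two Nichols algebras have the same Hilbert series. We also show that the theorem of Carnovale and Maret extends to exactly one non-real irreducible complex reflection group of rank at least two, namely $G_{24}$.
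\end{abstract}

\section{Introduction}

A conjugation-stable subset $X$ of a group $G$ and a rack $2$-cocycle $q$ on $X$ determine a Nichols algebra $\Nich(X,q)$ \cite{AG}. The $2$-cocycles of $G$ act on those of $X$ by \emph{twisting}, and twisting preserves the Hilbert series of $\Nich(X,q)$ \cite[\S3.4]{AFGV}. To understand the Nichols algebras supported on $X$, one should therefore know the twist classes of cocycles on $X$.

A basic example is the set $T$ of reflections of a Coxeter group $W$. The action of $W$ on its roots gives a cocycle $q^+$, and for finite $W$ the algebra $\Nich(T,q^+)$ contains the coinvariant algebra \cite{Bazlov}. For $W=\mathbb S_n$ its quadratic cover is the Fomin--Kirillov algebra, and both algebras were recently shown to be infinite-dimensional for $n\geq6$ \cite{AAHLRV}. Vendramin \cite{Ve} proved that for $\mathbb S_n$ the cocycle $q^+$ is a twist of the constant cocycle $q^-\equiv-1$; see also \cite{BB}. Carnovale and Maret \cite[Theorem 2.8]{CM} proved the same for all Coxeter groups of finite rank with no label $\infty$.

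These theorems compare two particular cocycles. We decide when \emph{any} two cocycles on $T$ are twist equivalent, with no restriction on the rank, the labels or the coefficients (Theorem \ref{thm:main}). We do so for twists by cocycles of $W$, and also for twists by cocycles of arbitrary groups containing the rack $T$. The invariants come from the standard parabolic subgroups of rank at most two and from the cycles of the Coxeter graph whose labels are all odd. For instance, if the graph is a simply-laced tree, then every complex cocycle is a twist of a constant one. This fails in type $H_3$, and in affine type $\widetilde A_n$, $n\geq2$, there is a continuous family of twist classes with $q(x,x)=-1$.

We then give two further results. For finite irreducible $W$, the Hilbert series of $\Nich(T,q^+)$ characterises the twist class of $q^+$ (Theorem \ref{thm:hilbert}). Degree two already suffices, except in type $I_2(8k)$, where one needs degree three and the genera of modular curves. Next, $q^+$ is defined for complex reflection groups, where it underlies the construction of Kirillov and Maeno \cite{KM}. For an irreducible group of rank at least two, it is a twist of the determinant cocycle exactly when the group is real or is $G_{24}$ (Theorem \ref{thm:complex}). We do not classify all cocycles for non-real groups.

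Several ingredients are known. Rack cocycles are described by characters of stabilisers in the enveloping group \cite{EG}, and the enveloping group of $T$ was determined by Akita \cite{Ak}. Lemma \ref{lem:groupoid} is an abelianised form of the description of reflection centralisers by Brink \cite{Br}, Brink and Howlett \cite{BH} and Allcock \cite{Al}. In finite rank, the extensions in Lemma \ref{lem:extension} are essentially those given by Howlett's computation of the Schur multiplier \cite{Ho}. We include short proofs in the generality needed here. Nosaka \cite{No} has used the map from the rack homology of $T$ to the homology of $W$ to study that multiplier. Finally, the removal of the restriction on labels in \cite{CM} can also be deduced from Kabaya's description of roots inside a Pin group \cite[\S4]{Ka}, so we do not regard that special case as the novelty.

Section \ref{sec:basic} contains the definitions and the statement of the classification, which is proved in Section \ref{sec:proof}. Section \ref{sec:applications} treats Hilbert series and complex reflection groups.

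\section{Basic notions}\label{sec:basic}

\subsection{Coxeter groups and the Davis complex}

Let $(W,S)$ be a Coxeter system, with $S$ of any cardinality, and let $m_{st}\leq\infty$ be the order of $st$ for $s,t\in S$. We write $W_J$ for the subgroup generated by $J\subset S$, $T$ for the set of reflections, and $\alpha_x$ for the positive root of $x\in T$ in the geometric representation.

An ordered pair $(s,t)$ of distinct elements of $S$ is \emph{odd} or \emph{even} if $m_{st}$ is finite and of that parity. In particular, commuting pairs are even. The odd pairs are the oriented edges of a graph $\Godd$ with vertex set $S$, whose components correspond to the conjugacy classes in $T$.

Let $\Pi(a,b;k)=\cdots aba$ be the alternating product of $k$ factors ending in $a$. For an odd or even pair put $\nu(s,t)=\Pi(s,t;m_{st}-1)$. In the dihedral group $W_{\{s,t\}}$ one finds
\begin{equation}\label{eq:nu}
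\nu(s,t)\alpha_t=\alpha_{t'},\qquad\text{where } t'=\begin{cases}s&\text{if $(s,t)$ is odd,}\\ t&\text{if $(s,t)$ is even.}\end{cases}
\end{equation}

\begin{defi}\label{def:equiv}
Let $\equiv$ be the equivalence relation on even pairs generated by
\begin{enumerate}
\item[(E1)] $(r,s)\equiv(r,t)$ and $(s,r)\equiv(t,r)$, if $m_{rs}=m_{rt}=2$ and $(s,t)$ is odd;
\item[(E2)] $(r,t)\equiv(t,r)$, if $m_{rt}=2$ and $m_{rs}=m_{st}=3$ for some $s\in S$.
\end{enumerate}
An even pair $(s,t)$, or its class, is \emph{reversible} if $(s,t)\equiv(t,s)$.
\end{defi}

Equivalent pairs have the same label, conjugate first entries and conjugate second entries.

The \emph{Davis complex} $\Sigma$ has one cell for each coset $wW_J$ with $W_J$ finite. This cell is a copy of the convex hull of a regular $W_J$-orbit in $\mathbb R^J$. Thus the vertices of $\Sigma$ are the elements of $W$, its edges are the sets $\{w,ws\}$, and its $2$-cells are $2m_{st}$-gons. For finite $S$, the complex $\Sigma$ has a $W$-invariant CAT(0) metric \cite[Chapters 7 and 12]{Da}. Hence $\Sigma$ and the fixed set $\Sigma^x$ of each $x\in T$ are contractible. Contractibility for arbitrary $S$ follows by taking the union over the finite subsets of $S$.

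\subsection{Racks, cocycles and braid group actions}

Throughout, a rack $X$ is a conjugation-stable subset of a group, with $x\conj y=xyx^{-1}$, and $A$ is a multiplicative abelian group. The group $Z^2_R(X,A)$ of \emph{cocycles} consists of the maps $q\colon X\times X\to A$ with
\[q(x,y\conj u)q(y,u)=q(x\conj y,x\conj u)q(x,u)\qquad(x,y,u\in X).\]
The \emph{coboundaries} are the maps $(x,y)\mapsto\gamma(x\conj y)^{-1}\gamma(y)$ with $\gamma\colon X\to A$, and $H^2_R(X,A)$ is the quotient by them.

The \emph{enveloping group} $G_X$ has generators $e_x$, $x\in X$, and relations $e_xe_y=e_{x\conj y}e_x$. It acts on $X$, with $ge_yg^{-1}=e_{g\conj y}$, and $x\mapsto e_x$ embeds the rack $X$ in $G_X$. The cocycle condition says that $e_x(a,y)=(aq(x,y),x\conj y)$ defines an action of $G_X$ on $A\times X$. So $q$ extends uniquely to $G_X\times X$ with
\[q(gk,y)=q(g,k\conj y)\,q(k,y).\]
A function $\kappa(x,y)$ that depends only on the orbits of $x$ and $y$ is a cocycle, which we call \emph{orbit-constant}. In that case $\kappa(\cdot,y)$ is a character of $G_X$. Taking $u=y$ in the cocycle condition shows that $q(y,y)$ depends only on the orbit of $y$.

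\begin{rem}\label{rem:stab}
Choose one $y$ in each orbit. Then $q(\cdot,y)$ is a character of the stabiliser of $y$, and $q$ is a coboundary if and only if these characters are trivial: take $\gamma(g\conj y)=q(g,y)^{-1}$. If they have values in a subgroup $A_0$, the same argument applied to $A/A_0$ shows that $q$ is cohomologous to an $A_0$-valued cocycle.
\end{rem}

A cocycle $p$ defines an action of the braid group $\Bb_n$ on $A\times X^n$ by
\[\sigma_i(a;\ldots,x_i,x_{i+1},\ldots)=(a\,p(x_i,x_{i+1});\ldots,x_i\conj x_{i+1},x_i,\ldots).\]
We say that $p$ has \emph{trivial monodromy on $n$ strands} if $(a;\mathbf x)$ and $(1;\mathbf x)$ lie in the same orbit only when $a=1$.

For $A=\Cc^*$ and a cocycle $q$, the same formula gives a representation of $\Bb_n$ on $(\Cc X)^{\otimes n}$. The degree $n$ component of the Nichols algebra is $\Nich^n(X,q)=(\Cc X)^{\otimes n}/\ker\Omega_n$, where $\Omega_n$ is the sum of the positive reduced lifts to $\Bb_n$ of the elements of $\mathbb S_n$. If $q/q'$ has trivial monodromy on $n$ strands, the representations given by $q$ and $q'$ differ by a rescaling of the basis $X^n$, so $\dim\Nich^n(X,q)=\dim\Nich^n(X,q')$.

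\subsection{Group 2-cocycles and central extensions}

\begin{defi}
Let $X\subset G$ be conjugation-stable. Two cocycles $q,q'\in Z^2_R(X,A)$ are \emph{twist equivalent over $G$}, written $q\sim_Gq'$, if for some group cocycle $\phi\in Z^2(G,A)$
\begin{equation}\label{eq:twist}
q(x,y)=\phi(x,y)\phi(x\conj y,x)^{-1}q'(x,y)\qquad(x,y\in X).
\end{equation}
We write $q\approx q'$ for twist equivalence over $G_X$.
\end{defi}

The relation $\sim_G$ is the one used in \cite{CM}. Pulling $\phi$ back along $G_X\to G$ shows that $q\approx q'$ if and only if $q\sim_Gq'$ for some group $G$ containing the rack $X$.

\begin{lem}\label{lem:section}
We have $p\sim_G1$ if and only if there are a central extension $E$ of $G$ by $A$ and lifts $\rho(x)\in E$ of the elements $x\in X$ such that
\begin{equation}\label{eq:rho}
\rho(x)\rho(y)\rho(x)^{-1}=p(x,y)\rho(x\conj y)\qquad(x,y\in X).
\end{equation}
Cohomologous cocycles are twist equivalent over $G$.
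\end{lem}
\begin{proof}
The group cocycles are the maps $\phi$ defined by $\rho(g)\rho(k)=\phi(g,k)\rho(gk)$, for sections $\rho$ of central extensions. Since $xy=(x\conj y)x$, such a section satisfies \eqref{eq:rho} with $p(x,y)=\phi(x,y)\phi(x\conj y,x)^{-1}$. For coboundaries take $E=A\times G$ and $\rho(x)=(\gamma(x),x)$.
\end{proof}

The next proposition shows that $\approx$ is intrinsic. It is an algebraic form of Hopf's exact sequence for the rack space; compare \cite{FRS,No}.

\begin{prop}\label{prop:monodromy}
For $p\in Z^2_R(X,A)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $p\approx1$.
\item[(b)] Some group $E$ with $A$ in its centre admits a map $\rho\colon X\to E$ satisfying \eqref{eq:rho}.
\item[(c)] $p$ has trivial monodromy on $n$ strands for every $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lem:section} gives (a)$\Rightarrow$(b). Under (b), the product $a\rho(x_1)\cdots\rho(x_n)$ is constant on $\Bb_n$-orbits, which gives (c).

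Assume (c). Concatenation makes $M=\coprod_{n\geq0}(A\times X^n)/\Bb_n$ a monoid. It is generated by the central subgroup $A$ and elements $\tilde x$, subject to $\tilde x\tilde y=p(x,y)\,\widetilde{x\conj y}\,\tilde x$. By the cocycle condition, $\tilde y\mapsto p(x,y)\,\widetilde{x\conj y}$ defines an automorphism of $M$ fixing $A$. Composing these, we find for each $u\in M$ an automorphism $\theta_u$ with $uv=\theta_u(v)u$ for all $v$. So any two elements have a common left multiple. Moreover, $vu=v'u$ implies $u\theta_u^{-1}(v)=u\theta_u^{-1}(v')$, and hence $\theta_u(u)v=\theta_u(u)v'$.

These are the Ore conditions. Therefore $M$ has a group of left fractions $E$, in which $v$ and $v'$ become equal exactly when $uv=uv'$ for some $u\in M$ \cite[I.2]{GZ}. By (c), $A$ acts freely on $M$, so it embeds in $E$. The presentation of $M$ gives $E/A=G_X$, and Lemma \ref{lem:section} yields (a).
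\end{proof}

For finite $X$ and $A=\Cc^*$, condition (c) says that the rank one local systems defined by $p$ on the Hurwitz spaces of $X$ are trivial. This is the property relevant to the geometric description of Nichols algebras in \cite{KS}.

\subsection{The twist classes on the rack of reflections}

Put $\hat\nu(s,t)=\Pi(e_s,e_t;m_{st}-1)\in G_T$. The facts about $G_T$ in the following lemma are in \cite{Ak} for finite $S$.

\begin{lem}\label{lem:akita}
If $g\in G_T$ acts trivially on $T$, then $g$ is central and, for every cocycle $q$, the value $q(g,y)$ depends only on the class of $y$. The element $e_x^2$ is central and depends only on the class of $x$. The $e_s$, $s\in S$, satisfy the braid relations, and their squares generate the kernel of $G_T\to W$.
\end{lem}
\begin{proof}
Centrality follows from $ge_yg^{-1}=e_{g\conj y}$, and expanding $q(gk,y)=q(kg,y)$ gives $q(g,k\conj y)=q(g,y)$. The same conjugation formula gives the claim on $e_x^2$ and shows that the $e_s$ generate $G_T$. With \eqref{eq:nu} it gives $\hat\nu(s,t)e_t=e_{t'}\hat\nu(s,t)$, which is the braid relation. Hence $s\mapsto e_s$ is inverse to the map $G_T/\langle e_s^2:s\in S\rangle\to W$.
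\end{proof}

For $q\in Z^2_R(T,A)$ let $\bar q$ be the cocycle $\bar q(x,y)=q(x,y)q(y,y)^{-1}$. For $x,y\in T$, and for an odd or even pair $(s,t)$, set
\[d_q(x)=q(x,x),\qquad z_q(x,y)=\bar q(e_x^2,y),\qquad h_q(s,t)=\bar q(\hat\nu(s,t),t).\]
The functions $d=d_q$ and $z=z_q$ satisfy
\begin{equation}\label{eq:dz}
\text{$d$ and $z$ depend only on conjugacy classes, and $z(x,x)=1$ for all $x$.}
\end{equation}
For an odd pair, Lemma \ref{lem:akita} gives $\hat\nu(t,s)\hat\nu(s,t)=e_t^{2(m_{st}-1)}$, so $h_q(s,t)h_q(t,s)=1$. The restriction of $h_q$ to odd pairs is thus a $1$-cochain on $\Godd$. We denote its class by
\[\lambda_q\in H^1(\Godd,A)=\mathrm{Hom}(H_1(\Godd,\Zz),A).\]
Finally, for $x,y\in T$ and for an even pair $(s,t)$, set
\[\eta_q(x,y)=z_q(x,y)z_q(y,x),\qquad \mu_q(s,t)=h_q(s,t)h_q(t,s).\]
All these invariants are multiplicative in $q$.

\begin{thm}\label{thm:main}
Let $(W,S)$ be any Coxeter system, $A$ any abelian group, and $q,q'\in Z^2_R(T,A)$.
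\begin{enumerate}
\item[(i)] $q\sim_Wq'$ if and only if $(d_q,z_q,\mu_q,\lambda_q^2)=(d_{q'},z_{q'},\mu_{q'},\lambda_{q'}^2)$.
\item[(ii)] $q\approx q'$ if and only if $(d_q,\eta_q^2,\mu_q,\lambda_q^2)=(d_{q'},\eta_{q'}^2,\mu_{q'},\lambda_{q'}^2)$.
\item[(iii)] For $A=\Cc^*$, the quadruples that occur in (i) are exactly the $(d,z,\mu,\Lambda)$ of the following form. The functions $d,z$ satisfy \eqref{eq:dz}, and $\Lambda\in H^1(\Godd,\Cc^*)$ is arbitrary. The function $\mu$ on even pairs is symmetric, constant on $\equiv$-classes, equal to $1$ on reversible pairs, and satisfies
\[\mu(s,t)^2=\bigl(z(s,t)z(t,s)\bigr)^{m_{st}/2}.\]
\end{enumerate}
\end{thm}

Define $q^\pm\in Z^2_R(T,\{\pm1\})$ by restricting to $T\times T$ the functions on $W\times T$ given by
\begin{equation}\label{eq:qpm}
w\alpha_y=q^+(w,y)\,\alpha_{w\conj y},\qquad q^-(w,y)=\det w.
\end{equation}
The following special case contains \cite[Theorem 2.8]{CM}.

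\begin{cor}\label{cor:CM}
For every Coxeter system, $q^+\sim_Wq^-$.
\end{cor}
\begin{proof}
Both cocycles have $d=-1$ and $z=1$. We have $h_{q^-}=1$, and \eqref{eq:nu} gives $h_{q^+}(s,t)=(-1)^{m_{st}-1}$. So both have $\mu=1$ and $\lambda=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The groupoid of simple roots}

Let $\mathcal G$ be the groupoid with object set $S$ whose morphisms $t\to u$ are the $w\in W$ with $w\alpha_t=\alpha_u$. A \emph{character} of $\mathcal G$ is a multiplicative map from its morphisms to $A$.

\begin{lem}\label{lem:groupoid}
Every morphism of $\mathcal G$ is a composite of morphisms $\nu(s,t)\colon t\to t'$. An assignment $\nu(s,t)\mapsto h_{st}\in A$ extends to a character if and only if $h_{st}h_{ts}=1$ for odd pairs, $h_{st}^2=1$ for even pairs, and $h$ is constant on $\equiv$-classes.
\end{lem}
\begin{proof}
Fix $u\in S$. The cells of $\Sigma$ stabilised by $u$ meet $\Sigma^u$ in hyperplane sections, and these sections make $\Sigma^u$ a cell complex. Its vertices are the midpoints of the edges $\{w,wt\}$ with $w\conj t=u$. Exactly one of $w$ and $wt$ sends $\alpha_t$ to $\alpha_u$, so the vertices correspond to the morphisms $w\colon t\to u$.

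The edges of $\Sigma^u$ at such a vertex lie in the polygons $wW_{\{s,t\}}$ with $m_{st}<\infty$. The edge in $wW_{\{s,t\}}$ ends at the midpoint of the opposite side, which is the vertex $w\nu(s,t)^{-1}\colon t'\to u$. Give this oriented edge the label $(s,t)$. Its reverse has label $(t,s)$ if the pair is odd, and $(s,t)$ if it is even.

Since each $\Sigma^u$ is connected, the first assertion follows. Also, $h$ extends to a character if and only if its product along every closed edge path in every $\Sigma^u$ is $1$. As $\Sigma^u$ is simply connected, it suffices to test an edge followed by its reverse, and the boundary of a $2$-cell. The first test gives the first two conditions of the lemma.

A $2$-cell is the section by a mirror of the polytope of a finite group $W_J$, with $J=\{r,s,t\}$. It has $2k$ sides, where $k$ is the number of rank two parabolic subgroups of $W_J$ containing the reflection in that mirror. At a vertex with source $t$, its two sides leave with labels $(r,t)$ and $(s,t)$. This rule and \eqref{eq:nu} determine the boundary. Up to conjugacy and renaming, the cases are as follows. In the first three rows $m_{rs}=m_{rt}=2$ and $m=m_{st}$; in the others $m_{rs}=3$ and $m_{rt}=2$.
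\[
\begin{array}{l|c|c|l}
W_J&\text{mirror of}&k&\text{product along the boundary}\\\hline
A_1\times I_2(m)&r&m&(h_{sr}h_{tr})^m\\
A_1\times I_2(m),\ m\text{ even}&t&2&(h_{st}h_{rt})^2\\
A_1\times I_2(m),\ m\text{ odd}&t&2&h_{st}h_{rs}h_{ts}h_{rt}\\
A_3&t&3&h_{st}h_{rs}h_{tr}h_{sr}h_{ts}h_{rt}\\
H_3&t&6&(h_{st}h_{rs}h_{tr}h_{sr}h_{ts}h_{rt})^2\\
B_3&r&4&(h_{sr}h_{ts}h_{rs}h_{tr})^2\\
B_3&t&4&(h_{rt}h_{st})^4
\end{array}
\]
Assume the first two conditions. Then the first row for odd $m$ and the third row express invariance under (E1), and the fourth row expresses invariance under (E2). All other products equal $1$.
\end{proof}

\subsection{The second cohomology of the rack of reflections}

Call $(d,z,h,\lambda)$ \emph{admissible} if $d$ and $z$ satisfy \eqref{eq:dz}, $\lambda\in H^1(\Godd,A)$, and $h$ is a function on even pairs that is constant on $\equiv$-classes and satisfies
\begin{equation}\label{eq:hsquare}
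h(s,t)^2=z(s,t)^{m_{st}/2}.
\end{equation}

\begin{prop}\label{prop:H2}
The map $q\mapsto(d_q,z_q,h_q|_{\mathrm{even}},\lambda_q)$ induces an isomorphism from $H^2_R(T,A)$ onto the group of admissible quadruples.
\end{prop}
\begin{proof}
The coboundary of $\gamma$ has $d=z=1$ and $h(s,t)=\gamma(t')^{-1}\gamma(t)$, so its quadruple is trivial.

An element of $W$ centralises $t\in S$ exactly when it sends $\alpha_t$ to $\pm\alpha_t$. By Lemmas \ref{lem:akita} and \ref{lem:groupoid}, the stabiliser of $t$ in $G_T$ is therefore generated by $e_t$, the elements $e_s^2$, and the products of elements $\hat\nu$ that lift composites $t\to t$ in $\mathcal G$. So the character $q(\cdot,t)$ of the stabiliser has values in the subgroup generated by the values of the quadruple of $q$. By Remark \ref{rem:stab}, the map is injective on $H^2_R(T,A)$. The same remark shows that a cocycle with values in a larger group, whose quadruple has values in $A$, is cohomologous to an $A$-valued one. To determine the image we may thus enlarge $A$ and assume it is divisible.

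Given $d,z$ as in \eqref{eq:dz}, choose an orbit-constant $\kappa$ with $\kappa^2=z$ and $\kappa(x,x)=1$. The cocycle $d(y)\kappa(x,y)$ has the admissible quadruple $(d,z,h,1)$ with $h(s,t)=\kappa(s,t)^{m_{st}/2}$. After dividing by such cocycles, we need only consider cocycles and quadruples with $d=z=1$.

If $d_q=z_q=1$, then $q$ factors through $W\times T$ by Lemma \ref{lem:akita}. It restricts to a character of $\mathcal G$, so its quadruple is admissible by Lemma \ref{lem:groupoid}.

Conversely, let $(1,1,h,\lambda)$ be admissible. Extend $h$ to odd pairs by a cochain representing $\lambda$, and let $F$ be the resulting character of $\mathcal G$. Write each $y\in T$ as $u_y\conj t_y$ with $u_y\in W$ and $t_y\in S$, taking $u_y=1$ for $y\in S$. For $w\in W$, the element $v=u_{w\conj y}^{-1}wu_y$ satisfies $vt_y=t_{w\conj y}v$. Exactly one of $v$ and $vt_y$ is a morphism $t_y\to t_{w\conj y}$; call it $[w,y]$. By this uniqueness,
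\[[ww',y]=[w,w'\conj y]\,[w',y],\qquad [y,y]=1,\qquad[\nu(s,t),t]=\nu(s,t).\]
Hence $q(w,y)=F([w,y])$ is a cocycle with the required quadruple.
\end{proof}

\subsection{Twisting over the Coxeter group}

\begin{lem}\label{lem:necessary}
Suppose that $p\in Z^2_R(T,A)$ and $\rho\colon T\to E$ are as in Proposition \ref{prop:monodromy}(b). Then $d_p$, $\eta_p^2$, $\mu_p$ and $\lambda_p^2$ are trivial, and for every odd or even pair
\begin{equation}\label{eq:braid}
\Pi(\rho(t),\rho(s);m_{st})=h_p(s,t)\,\Pi(\rho(s),\rho(t);m_{st}).
\end{equation}
If $p\sim_W1$, then also $z_p=1$.
\end{lem}
\begin{proof}
Taking $x=y$ in \eqref{eq:rho} gives $d_p=1$. Put $u=\Pi(\rho(s),\rho(t);m_{st}-1)$. Iterating \eqref{eq:rho} gives
\[u\rho(t)u^{-1}=h_p(s,t)\rho(t'),\qquad \rho(x)^2\rho(y)\rho(x)^{-2}=z_p(x,y)\rho(y).\]
The first identity is \eqref{eq:braid}, and exchanging $s$ and $t$ in it gives $\mu_p=1$. By the second, the commutator of $\rho(x)^2$ and $\rho(y)^2$ is $z_p(x,y)^2$. Exchanging $x$ and $y$ gives $\eta_p^2=1$.

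If $(s,t)$ is odd, then $s$ and $t$ are conjugate, so $z_p(t,s)=1$ and $\rho(t)^2$ commutes with $u$. Squaring the first identity gives $\rho(t)^2=h_p(s,t)^2\rho(s)^2$. Thus the product of $h_p^2$ along any closed path in $\Godd$ is $1$.

If $p\sim_W1$, take $E$ as in Lemma \ref{lem:section}. Then $\rho(x)^2\in A$, so $z_p=1$.
\end{proof}

\begin{lem}\label{lem:extension}
Let $\epsilon_{st}=\epsilon_{ts}\in A$ be given for all odd and even pairs. Assume that $\epsilon_{st}^2=1$ and that $\epsilon$ is invariant under (E1). Then $W$ has a central extension by $A$ containing lifts $\tilde s$ of the $s\in S$ with $\tilde s^2=1$ and $(\tilde s\tilde t)^{m_{st}}=\epsilon_{st}$.
\end{lem}
\begin{proof}
We use cellular cochains of $\Sigma$ with values in $\{a\in A:a^2=1\}$, for which orientations play no role. Assign $\epsilon_{st}$ to every polygon $wW_{\{s,t\}}$. The numbers of faces of the three types in a $3$-cell are $(4,4,6)$ for $A_3$, $(8,6,12)$ for $B_3$, $(20,12,30)$ for $H_3$, and $(2,m,m)$ for $A_1\times I_2(m)$. These numbers are even, except in the last case for odd $m$, where (E1) applies. So the assignment is a $2$-cocycle. Since $\Sigma$ is contractible, it is the coboundary of a function $f$ on edges.

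Let $E$ be generated by $A$ and the $\tilde s$, subject to the relations of $A$, the centrality of $A$, and the stated relations. Then $E$ acts on the right of $A\times W$, with $A$ acting by multiplication and
\[(a,w)\,\tilde s=\bigl(a\,f(\{w,ws\}),ws\bigr).\]
Hence $A$ embeds in $E$, and the presentation gives $E/A=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
Put $p=q/q'$. Lemma \ref{lem:necessary} gives necessity in (i). Conversely, suppose that $d_p$, $z_p$, $\mu_p$ and $\lambda_p^2$ are trivial. After multiplying $p$ by a coboundary, we may assume $h_p=1$ on a maximal forest in $\Godd$. Then $\lambda_p^2=1$ gives $h_p^2=1$ on odd pairs, and \eqref{eq:hsquare} gives the same on even pairs. As $h_p(s,t)h_p(t,s)=1$ for both kinds of pair, $h_p$ is symmetric.

By Proposition \ref{prop:H2}, Lemma \ref{lem:extension} applies to $\epsilon=h_p$. Choose lifts $\rho(x)$ of all reflections in the resulting extension, with $\rho(s)=\tilde s$. Through \eqref{eq:rho} they define a cocycle $p'\sim_W1$. By Lemma \ref{lem:necessary} and \eqref{eq:braid}, we have $d_{p'}=z_{p'}=1$ and $h_{p'}=\epsilon=h_p$. So $p$ and $p'$ are cohomologous by Proposition \ref{prop:H2}, and $p\sim_W1$.

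The conditions in (iii) are necessary by Proposition \ref{prop:H2}. Here one uses that a reversible pair has conjugate entries, so that $\mu=h^2=1$ on it. Conversely, given $(d,z,\mu,\Lambda)$, choose $\lambda$ with $\lambda^2=\Lambda$, which is possible because $H_1(\Godd,\Zz)$ is free. Put $h=1$ on reversible classes. The other classes come in opposite couples, represented by $(s,t)$ and $(t,s)$. For each couple choose $h(s,t)$ satisfying \eqref{eq:hsquare}, and set $h(t,s)=\mu(s,t)h(s,t)^{-1}$. The quadruple $(d,z,h,\lambda)$ is admissible, so it comes from a cocycle.
\end{proof}

\subsection{Twisting over the enveloping group}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Necessity is again Lemma \ref{lem:necessary}. Suppose that $d_p$, $\eta_p^2$, $\mu_p$ and $\lambda_p^2$ are trivial. Condition (c) of Proposition \ref{prop:monodromy} is unaffected by enlarging $A$, and each braid orbit lies in a standard parabolic subgroup of finite rank. The hypotheses pass to such subgroups. So we may assume that $A$ is divisible and $S$ is finite. By Lemma \ref{lem:necessary}, dividing $p$ by a cocycle $\approx1$ preserves the hypotheses.

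We first reduce to $\eta_p=1$. Suppose that $\eta_p$ takes a value $\omega\neq1$ on $C\times C'$, for two classes $C,C'\subset T$. Then $C\neq C'$ and $\omega^2=1$. For an even pair $(s,t)\in C\times C'$, equation \eqref{eq:hsquare} gives $\omega^{m_{st}/2}=\mu_p(s,t)^2=1$, so $4$ divides $m_{st}$. Hence there is a homomorphism
\[f\colon W\to\langle a,b\mid a^2,\ b^2,\ (ab)^4\rangle\]
sending $S\cap C$ to $a$, $S\cap C'$ to $b$, and the rest of $S$ to $1$. It maps $T$ into the rack $Y=\{1,a,bab,b,aba\}$. Let $\rho_0$ send these five elements, in order, to
\[\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad
\begin{pmatrix}i&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&i\end{pmatrix}.\]
These matrices satisfy \eqref{eq:rho} for a $\{\pm1\}$-valued cocycle $p_0$ on $Y$. Moreover $\rho_0(a)^2=1$, whereas $\rho_0(b)^2$ anticommutes with $\rho_0(a)$. Pull $p_0$ back along $f$ and replace $-1$ by $\omega$. By Proposition \ref{prop:monodromy} we obtain a cocycle $p_1\approx1$. Its invariant $\eta_{p_1}$ equals $\omega$ on $C\times C'$ and $C'\times C$, and $1$ elsewhere. Dividing $p$ by finitely many such cocycles, we reach $\eta_p=1$.

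Now order the classes. For $C<C'$ choose a square root $\kappa(C,C')$ of $z_p(C,C')$, and put $\kappa(C',C)=\kappa(C,C')^{-1}$ and $\kappa(C,C)=1$. The abelianisation of $G_T$ is free on the classes. Let $\phi$ be the bicharacter of $G_T$ with $\phi(C,C')=\kappa(C,C')$ for $C<C'$, and $\phi(C,C')=1$ otherwise. It shows that $\kappa\approx1$. Since $z_\kappa=\kappa^2=z_p$, part (i) gives $p/\kappa\sim_W1$. Hence $p\approx1$.
\end{proof}

\subsection{First consequences}

\begin{cor}
Suppose that $\Godd$ is a forest or that $A=\{\pm1\}$. Then $q\sim_Wq'$ if and only if, for every $J\subset S$ with $1\leq|J|\leq2$, the restrictions of $q$ and $q'$ to $T\cap W_J$ are twist equivalent over $W_J$.
\end{cor}
\begin{proof}
In both cases $\lambda^2$ is always trivial, and $d,z,\mu$ are computed in rank at most two.
\end{proof}

\begin{cor}\label{cor:oneclass}
Let $S$ be finite and let $T$ be a single class. Then $\sim_W$ and $\approx$ coincide, and the twist classes of complex cocycles form a group isomorphic to
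\[(\Cc^*)^{1+b}\times\{\pm1\}^a,\]
where $b$ is the first Betti number of $\Godd$ and $2a$ is the number of non-reversible $\equiv$-classes. Every complex cocycle is a twist of a constant one if and only if $a=b=0$.
\end{cor}
\begin{proof}
Here $z=1$ for every cocycle, so the first claims follow from Theorem \ref{thm:main}. Constant cocycles realise every $d$ and have $\mu=\lambda=1$.
\end{proof}

\begin{rem}
In a simply-laced tree, (E1) moves any commuting pair to a pair at distance two, and (E2) then reverses it. So $a=b=0$. The same holds in types $H_4$ and $I_2(2k+1)$. In type $H_3$ neither move applies, so $a=1$. In type $\widetilde A_n$, $n\geq2$, we have $b=1$.
\end{rem}

\section{Applications to Nichols algebras}\label{sec:applications}

From now on $A=\Cc^*$ and the reflection groups are finite. In particular $\Godd$ is a forest.

The cocycles with $d=-1$ and $z=1$ are those with $q(x,x)=-1$ that make $\Cc T$ a Yetter--Drinfeld module over $W$. By Proposition \ref{prop:H2} and Theorem \ref{thm:main}, they form $2^c$ cohomology classes and $2^a$ twist classes. Here $c$ is the number of $\equiv$-classes and $2a$ is the number of non-reversible ones. Inspecting the Coxeter graphs gives the following table.

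\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Type of $W$&Cohomology classes&Twist classes\\\hline
$A_1$, $A_2$, $I_2(2k+1)$&1&1\\
$A_n$ ($n\geq3$), $E_6$, $E_7$, $E_8$, $H_4$&2&1\\
$D_n$ ($n\geq5$)&4&1\\
$D_4$&8&1\\
$H_3$, $I_2(2k)$&4&2\\
$B_3$, $F_4$&16&4\\
$B_n$ ($n\geq4$)&32&4\\\hline
\end{tabular}
\end{center}

Twist equivalent cocycles give the same Hilbert series. For the class of $q^+$ the converse holds, among all cocycles.

\begin{thm}\label{thm:hilbert}
Let $W$ be finite and irreducible, and let $q\in Z^2_R(T,\Cc^*)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $q\approx q^+$.
\item[(b)] $\Nich(T,q)$ and $\Nich(T,q^+)$ have the same Hilbert series.
\item[(c)] $\dim\Nich^n(T,q)=\dim\Nich^n(T,q^+)$ for $n=2,3$.
\end{enumerate}
The equality for $n=2$ alone implies (a) for all $q$ if and only if $W$ is not of type $I_2(8k)$.
\end{thm}

Proposition \ref{prop:monodromy} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. For the remaining claims we may replace $q^+$ by $q^-$, by Corollary \ref{cor:CM}. They then follow from Lemma \ref{lem:degree2} and Proposition \ref{prop:dihedral} below. We write $q=-p$ and \emph{let the braid groups act through $p$}, so that the symmetrisers for $q$ are
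\[\Omega_2=1-\sigma_1,\qquad \Omega_3=(1-\sigma_2+\sigma_1\sigma_2)(1-\sigma_1).\]
Counting relations one braid orbit at a time follows \cite{GHV,HLV}.

\subsection{Quadratic relations}

Suppose $d_p=1$, and put $g=e_{x_1}\cdots e_{x_n}$. The braid $\sigma_1\cdots\sigma_{n-1}$ preserves this product and sends $(1;x_1,\ldots,x_n)$ to $(p(g,x_n);g\conj x_n,x_1,\ldots,x_{n-1})$. Hence the full twist $\tau_n=(\sigma_1\cdots\sigma_{n-1})^n$ satisfies
\begin{equation}\label{eq:fulltwist}
\tau_n^k(1;x_1,\ldots,x_n)=\Bigl(\prod_{j=1}^np(g^k,x_j);\ g^k\conj x_1,\ldots,g^k\conj x_n\Bigr).
\end{equation}

\begin{lem}\label{lem:degree2}
Let $W$ be finite. Then $\dim\Nich^2(T,-p)=\dim\Nich^2(T,q^-)$ if and only if $p$ has trivial monodromy on two strands. In that case $d_p=\mu_p=1$, and $p\approx1$ if and only if $\eta_p^2=1$. The last condition is automatic if $W$ is irreducible and not of type $I_2(8k)$.
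\end{lem}
\begin{proof}
Each $\Bb_2$-orbit in $T^2$ contributes $1$ to $\dim\ker\Omega_2$ if its monodromy is trivial, and $0$ otherwise. This proves the first claim.

Assume that the monodromy is trivial. The orbit of $(x,x)$ gives $d_p=1$. If $m_{st}=2k$, then
\begin{equation}\label{eq:delta}
(e_se_t)^k=\hat\nu(s,t)e_t=\hat\nu(t,s)e_s.
\end{equation}
So \eqref{eq:fulltwist} gives $\tau_2^k(1;s,t)=(\mu_p(s,t);s,t)$, and $\mu_p=1$. The criterion for $p\approx1$ is now Theorem \ref{thm:main}(ii). By \eqref{eq:hsquare} we also obtain
\begin{equation}\label{eq:etapower}
\eta_p(s,t)^{m_{st}/2}=1\quad\text{for every even pair.}
\end{equation}

If $T$ is a single class, then $\eta_p=1$. In types $B_n$ and $F_4$ the two classes are joined by a label $4$, so \eqref{eq:etapower} gives $\eta_p^2=1$. In type $I_2(m)$ with $m$ even, write $m=2^lm'$ with $m'$ odd. The reflection $(st)^{m'}t$ is conjugate to $s$, and together with $t$ it generates a group of type $I_2(2^l)$. Applying \eqref{eq:etapower} to this group gives $\eta_p(s,t)^{2^{l-1}}=1$, which suffices when $l\leq2$.
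\end{proof}

\subsection{Cubic relations over dihedral groups}

For a finite-dimensional $\Bb_3$-module $U$, let $\Hpar(U)\subset H^1(\Bb_3,U)$ be the space of classes whose restrictions to $\langle\sigma_1\rangle$ and $\langle\sigma_2\rangle$ vanish.

\begin{lem}\label{lem:cubic}
$\dim\ker(\Omega_3|_U)=\dim U^{\sigma_1}+\dim U^{\sigma_2}-\dim U^{\Bb_3}+\dim\Hpar(U)$.
\end{lem}
\begin{proof}
By the braid relation, a crossed homomorphism with $f(\sigma_1)=(1-\sigma_1)v$ and $f(\sigma_2)=0$ exists if and only if $\Omega_3v=0$. Every class in $\Hpar(U)$ has a representative of this form. This representative is principal if and only if $(1-\sigma_1)v=(1-\sigma_1)v'$ for some $v'\in U^{\sigma_2}$. Thus
\[\Hpar(U)\simeq\ker(\Omega_3|_U)/(U^{\sigma_1}+U^{\sigma_2}).\qedhere\]
\end{proof}

Let $\mathsf g(N)$ be the genus of the modular curve $X_1(N)$. We use two classical facts. The parabolic cohomology of the image of $\Gamma_1(N)$ in $\PSL_2(\Zz)$, with coefficients in $\Cc$, has dimension $2\mathsf g(N)$ \cite[Chapter 8]{Sh}. Also, $\mathsf g(8)=0$ and $\mathsf g(N)\geq2$ for $N\geq16$, by the genus formula \cite[Chapter 3]{DS}.

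\begin{prop}\label{prop:dihedral}
Let $W$ be of type $I_2(m)$, where $m=2^lm'$ with $l\geq3$ and $m'$ odd. There are cocycles $p$ with trivial monodromy on two strands and $\eta_p^2\neq1$. Each of them satisfies
\[\dim\Nich^3(T,q^-)-\dim\Nich^3(T,-p)=m\sum_{2^l\mid N\mid m}\bigl(1-2\mathsf g(N)\bigr)\neq0.\]
\end{prop}
\begin{proof}
Let $S=\{s,t\}$. By Lemma \ref{lem:akita}, an element of $G_T$ is determined by its image in $W$ together with its image in the abelianisation $\Zz^2$ of $G_T$.

For existence it suffices to treat $m=8$, since we can pull back along $I_2(m)\to I_2(8)$. Proposition \ref{prop:H2} gives a cocycle $p$ with $d_p=h_p=1$, $z_p(s,t)=i$ and $z_p(t,s)=1$. Then $\eta_p(s,t)^2=-1$. The element $\delta=(e_se_t)^4$ acts trivially on $T$, and $p(\delta,\cdot)=1$ by \eqref{eq:delta} and Lemma \ref{lem:akita}.

Let $x\neq y$ be reflections, let $2k$ be the order of $xy$, and put $g=e_xe_y$. The stabiliser of $(x,y)$ in $\Bb_2$ is generated by $\tau_2^k$, whose monodromy is $p(g^k,x)p(g^k,y)$. If $x$ and $y$ are not conjugate, then $g^k=\delta$ and the monodromy is $1$. If both are conjugate to $t$, then $g^k=\delta e_s^{-4}e_t^{2k-4}$ and the monodromy is $z_p(s,t)^{-4}=1$. If both are conjugate to $s$, it is $z_p(t,s)^{-4}=1$. This proves existence.

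Now let $m$ and $p$ be as in the statement. We compare $p$ with the trivial cocycle on each $\Bb_3$-orbit $O\subset T^3$. Each class of $T$ is the set of reflections of a subgroup of type $I_2(m/2)$, and the restriction of $p$ to it has $z=1$. By Lemma \ref{lem:degree2} this restriction is $\approx1$. So orbits of triples from a single class contribute equally for the two cocycles.

Let $O$ consist of triples meeting both classes, and put $U=\Cc O$. The monodromy on two strands is trivial, so $\dim U^{\sigma_1}$ and $\dim U^{\sigma_2}$ are the same for both cocycles. Say that two entries of $(x_1,x_2,x_3)\in O$ are conjugate to $s$. As $x_1x_2x_3$ is a reflection, $(e_{x_1}e_{x_2}e_{x_3})^2=e_s^4e_t^2$. By \eqref{eq:fulltwist}, for the cocycle $p$ the central element $\tau_3^2$ acts on $U$ by the scalar $\eta_p(s,t)^2\neq1$. Hence $U^{\Bb_3}=0$ and $H^1(\Bb_3,U)=0$ for $p$.

For the trivial cocycle, $\dim U^{\Bb_3}=1$. Identify $T$ with $\Zz/m$, so that $x\conj y=2x-y$. On $T^3$ use the coordinates
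\[c=x_1-x_2+x_3,\qquad u=x_1-x_2,\qquad v=x_2-x_3.\]
Then $c$ is invariant, $\sigma_1(u,v)=(u,u+v)$ and $\sigma_2(u,v)=(u-v,v)$. So $\Bb_3$ acts through $\SL_2(\Zz)$, with $\tau_3$ acting as $-1$. An orbit is determined by $c$ and the order $N$ of $(u,v)$, and its stabiliser in $\SL_2(\Zz)$ is conjugate to $\Gamma_1(N)$. Its triples meet both classes exactly when $2^l\mid N$.

We claim that $\dim\Hpar(U)=2\mathsf g(N)$. Put $Z=\langle\tau_3\rangle$, so that $\Bb_3/Z=\PSL_2(\Zz)$, and consider the exact sequence
\[0\to H^1(\PSL_2(\Zz),U^Z)\to H^1(\Bb_3,U)\to H^1(Z,U)^{\Bb_3}=(U_Z)^{\Bb_3}.\]
The last space is a line, on which the augmentation $U\to\Cc$ is injective. Composing a parabolic crossed homomorphism with the augmentation gives a homomorphism $\Bb_3\to\Cc$ that kills $\sigma_1$, and is therefore zero. So parabolic classes are inflated from $\PSL_2(\Zz)$. The module $U^Z$ is a direct summand of $U$, and it is the permutation module on the cosets of the image of $\Gamma_1(N)$. Shapiro's lemma now identifies $\Hpar(U)$ with the parabolic cohomology of that image, proving the claim.

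Lemma \ref{lem:cubic} gives the displayed formula. The sum equals $1$ if $m=8$. Otherwise at most one term equals $1$, while there is at least one other term and each other term is at most $-3$.
\end{proof}

\begin{rem}
In \cite[Definition 3.11]{AFGV}, the map $\phi$ in \eqref{eq:twist} may be any function on $X\times X$. This amounts to asking that $q/q'$ have trivial monodromy on two strands. Proposition \ref{prop:dihedral} shows that this weaker relation does not preserve the Hilbert series.
\end{rem}

\subsection{Complex reflection groups}

Let $G\subset\mathrm{GL}(V)$ be a finite complex reflection group. Let $X$ be a conjugation-stable set of reflections that generates $G$, for example the set of all reflections. Choose a vector $\alpha_x$ spanning $(x-\id)V$ for each $x\in X$. Then \eqref{eq:qpm} defines cocycles $q^\pm$ on $X$, and another choice of the $\alpha_x$ changes $q^+$ by a coboundary. We use the Shephard--Todd classification and notation, as in \cite{LT}.

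\begin{thm}\label{thm:complex}
Let $G$ be irreducible of rank at least two. The following are equivalent.
\begin{enumerate}
\item[(a)] $q^+\sim_Gq^-$.
\item[(b)] $q^+\approx\kappa$ for some orbit-constant cocycle $\kappa$.
\item[(c)] $G$ is a real reflection group or $G=G_{24}$.
\end{enumerate}
In particular, for $G_{24}$ the algebras $\Nich(X,q^+)$ and $\Nich(X,-1)$ have the same Hilbert series.
\end{thm}
\begin{proof}
(c)$\Rightarrow$(a). The real case follows from Corollary \ref{cor:CM}. We have $G_{24}=\{\pm\id\}\times L$ with $L\simeq\PSL_2(7)$. Its reflections are the elements $x=-u$, for $u$ an involution of $L$, and they form one class. The centraliser of $x$ is $\{\pm\id\}\times D$, where $D$ is dihedral of order $8$ with centre $\langle u\rangle$. Let $C\subset D$ be the cyclic subgroup of order $4$.

Since $u$ acts as $-1$ on the reflecting plane $H$ of $x$, this plane is the two-dimensional irreducible representation of $D$. For $g$ centralising $x$ we have $(q^+/q^-)(g,x)=\det(g|_H)^{-1}$. This equals $1$ on $\{\pm\id\}\times C$ and $-1$ elsewhere.

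Now choose lifts of $X$ to the double cover $\{\pm\id\}\times\SL_2(7)$. They define a cocycle $p\sim_G1$. The preimage of $D$ in $\SL_2(7)$ is generalised quaternion of order $16$. In it, the centraliser of a lift of $u$ is the cyclic subgroup of order $8$, which lies over $C$. So $p$ and $q^+/q^-$ give the same character of the stabiliser of $x$. They are cohomologous by Remark \ref{rem:stab}.

(a)$\Rightarrow$(b) holds because $q^-$ is orbit-constant.

(b)$\Rightarrow$(c). Put $p=q^+/\kappa$. Take a central extension $E$ of $G_X$ by $\Cc^*$ and lifts $\rho$ as in Lemma \ref{lem:section}. Let $\pi\colon E\to G$ be the projection and $K$ its kernel. Primes on groups will denote derived subgroups. Each $\kappa(\cdot,x)$ is trivial on $G_X'$, so
\begin{equation}\label{eq:derived}
u\rho(x)u^{-1}=q^+(\pi(u),x)\,\rho(x)\quad\text{if $u\in E'$ and $\pi(u)$ commutes with $x\in X$.}
\end{equation}
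An element $k\in K$ commutes with each $\rho(x)$ up to a scalar. Thus $v\mapsto[k,v]$ is a homomorphism $E\to\Cc^*$, and $K$ centralises $E'$. We obtain two necessary conditions.
\begin{enumerate}
\item[(N1)] \emph{If $x\in X$ has order two and $g\in G'$ commutes with $x$, then $g\alpha_x=\pm\alpha_x$.} Indeed, $\rho(x)^2\in K$, so this follows by squaring \eqref{eq:derived}.
\item[(N2)] \emph{If $x,y\in X$ are conjugate and have orthogonal roots, then $\det x=-1$.} Indeed, $p(x,x)=1$ gives $\kappa(x,y)=\kappa(y,x)=\det x$. Also $q^+(x,y)=q^+(y,x)=1$, and $p(x,y)p(y,x)=1$ by \eqref{eq:rho}.
\end{enumerate}
For each orbit of reflecting hyperplanes, $G$ has a linear character equal to $\det$ on the reflections in those hyperplanes and to $1$ on all other reflections \cite{St}. So $X$ contains a reflection in every reflecting hyperplane. It contains one of order greater than two whenever $G$ has one in that hyperplane. We now go through the non-real groups other than $G_{24}$.

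\emph{The groups $G(r,l,n)$ with $r/l\geq3$, and $G_{25}$, $G_{26}$, $G_{32}$.} These violate (N2). In the first family use two coordinate hyperplanes. In $G_{25}$ use the hyperplanes of the two commuting standard generators, which are conjugate and have order three. The same hyperplanes serve for $G_{26}$ and $G_{32}$, which contain $G_{25}$.

\emph{The groups $G(r,l,n)$ with $r/l\leq2$ and $r,n\geq3$, and $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$.} Here all reflections have order two. Each group contains a reflection subgroup $G(r,r,3)$ with $r\geq3$: one can take $r=4$ for $G_{29},G_{31}$ and $r=3$ for $G_{33},G_{34}$ \cite[Appendix C]{OT}. Let $\zeta\in\Cc^*$ have order $r$. The derived subgroup of $G(r,r,3)$ contains its diagonal subgroup. So (N1) fails for the transposition $x=(1\,2)$ and $g=\mathrm{diag}(\zeta,\zeta,\zeta^{-2})$.

\emph{The group $G_{27}$.} Its reflections have order two, and its derived subgroup $3.\mathbb A_6$ contains a scalar of order three. This contradicts (N1).

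\emph{The groups $G(2l,l,2)$ with $l\geq3$.} Let $\zeta$ have order $2l$. Then $g=\mathrm{diag}(\zeta^2,\zeta^{-2})$ is the commutator of $\mathrm{diag}(\zeta,\zeta^{-1})$ and $(1\,2)$. So (N1) fails for $x=\mathrm{diag}(-1,1)$.

\emph{The group $G(4,2,2)$.} It contains three pairwise anticommuting reflections. Let $a,b,c$ be their images under $\rho$. With $[a,b]=aba^{-1}b^{-1}$, the Hall--Witt identity reads
\[[[a,b],bcb^{-1}]\;[[b,c],cac^{-1}]\;[[c,a],aba^{-1}]=1.\]
Each inner commutator maps to $-\id$. By \eqref{eq:derived}, each of the three factors equals $-1$, a contradiction.

\emph{The groups $G_4,\ldots,G_{22}$.} Up to scalars, $G$ is a binary tetrahedral, octahedral or icosahedral group. So $G'$ is $Q_8$, $\SL_2(3)$ or $\SL_2(5)$. In each case $G'$ has trivial Schur multiplier and $-\id\in G''$. The extension $E'\to G'$ is central, so $E''\cap K$ is a quotient of that multiplier. Hence $\pi\colon E''\to G''$ is an isomorphism. The unique $u\in E''$ over $-\id$ is then central in $E$. But \eqref{eq:derived} gives $u\rho(x)u^{-1}=-\rho(x)$, a contradiction.

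This exhausts the classification.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} T. Akita, \emph{The adjoint group of a Coxeter quandle}, Kyoto J. Math. 60 (2020); arXiv:1702.07104.

\bibitem{Al} D. Allcock, \emph{Reflection centralizers in Coxeter groups}, Transform. Groups 18 (2013); arXiv:1106.3822.

\bibitem{AAHLRV} N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher, L. Vendramin, \emph{Higher Fomin--Kirillov algebras are infinite-dimensional}, arXiv:2610.10144.

\bibitem{AFGV} N. Andruskiewitsch, F. Fantino, G. A. Garc\'ia, L. Vendramin, \emph{On Nichols algebras associated to simple racks}, Contemp. Math. 537 (2011), 31--56.

\bibitem{AG} N. Andruskiewitsch, M. Gra\~na, \emph{From racks to pointed Hopf algebras}, Adv. Math. 178 (2003), 177--243.

\bibitem{Bazlov} Y. Bazlov, \emph{Nichols--Woronowicz algebra model for Schubert calculus on Coxeter groups}, J. Algebra 297 (2006), 372--399.

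\bibitem{BB} Y. Bazlov, A. Berenstein, \emph{Cocycle twists and extensions of braided doubles}, arXiv:1211.5279.

\bibitem{Br} B. Brink, \emph{On centralizers of reflections in Coxeter groups}, Bull. London Math. Soc. 28 (1996), 465--470.

\bibitem{BH} B. Brink, R. B. Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. 136 (1999), 323--351.

\bibitem{CM} G. Carnovale, G. Maret, \emph{Twist equivalence and Nichols algebras over Coxeter groups}, Pacific J. Math. 333 (2024), 229--252.

\bibitem{Da} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DS} F. Diamond, J. Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem{EG} P. Etingof, M. Gra\~na, \emph{On rack cohomology}, J. Pure Appl. Algebra 177 (2003), 49--59.

\bibitem{FRS} R. Fenn, C. Rourke, B. Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007), 701--740.

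\bibitem{GZ} P. Gabriel, M. Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem{GHV} M. Gra\~na, I. Heckenberger, L. Vendramin, \emph{Nichols algebras of group type with many quadratic relations}, Adv. Math. 227 (2011), 1956--1989.

\bibitem{HLV} I. Heckenberger, A. Lochmann, L. Vendramin, \emph{Nichols algebras with many cubic relations}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1212.4330.

\bibitem{Ho} R. B. Howlett, \emph{On the Schur multipliers of Coxeter groups}, J. London Math. Soc. (2) 38 (1988), 263--276.

\bibitem{Ka} Y. Kabaya, \emph{Variants of Coxeter quandles associated with Pin groups}, arXiv:2606.02023.

\bibitem{KS} M. Kapranov, V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020), 573--657.

\bibitem{KM} A. N. Kirillov, T. Maeno, \emph{Nichols--Woronowicz model of coinvariant algebra of complex reflection groups}, arXiv:math/0703748.

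\bibitem{LT} G. I. Lehrer, D. E. Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem{No} T. Nosaka, \emph{Type annihilation for classifying maps of rack spaces}, arXiv:2608.08076.

\bibitem{OT} P. Orlik, H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{St} R. P. Stanley, \emph{Relative invariants of finite groups generated by pseudoreflections}, J. Algebra 49 (1977), 134--148.

\bibitem{Ve} L. Vendramin, \emph{Nichols algebras associated to the transpositions of the symmetric group are twist-equivalent}, Proc. Amer. Math. Soc. 140 (2012), 3715--3723.

\end{thebibliography}
\end{document}
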